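# Average-Delay Guarantees in Multi-Hop Networks: FIFO with Poisson Traffic Breaks Down at Utilization $\tilde\Theta(1/H)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a polylogarithmic factor, the link utilization at which first-in-first-out (FIFO) forwarding ceases to guarantee a bounded average end-to-end delay. Sources are independent and Poisson, packets have a fixed size, and routes have at most $H$ hops. Below utilization $1/(H-1)$, every flow has an average delay bounded independently of the network. At utilization $25(\log H)^{16}/H$, we construct stable feedforward networks in which the stationary average delay of a single-hop flow is arbitrarily large. Hence no utilization cap, however low, yields a bound on average delay in terms of route length alone. In particular, Kleinrock's per-flow delay formula can underestimate the true delay by an unbounded factor. The result extends to node-exclusive wireless networks operated on a fixed TDMA frame.

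## I. Introduction

A central goal of Quality of Service design is to promise each flow an average end-to-end delay that does not deteriorate as the network grows. Xue and Ekici [1] obtain per-flow guarantees in multi-hop wireless networks by combining per-flow packet queues with virtual queues. Their bound grows with the number of nodes, and they leave open how delay depends on the topology and what throughput is compatible with delay constraints.

These questions are most basic for the default architecture, which controls the source rates and keeps one FIFO queue per link. The customary answer is Kleinrock's formula [2]: a flow that crosses $H$ unit-rate links, each with utilization at most $\rho$, has average delay at most $H/(1-\rho)$. This is a theorem when transmission times are independent and exponential [3]. For fixed-size packets it is commonly treated as conservative. FIFO is known to behave badly under carefully timed arrivals, but independent Poisson sources seem unable to produce such timing often enough to affect an average.

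We show that the network can produce the timing itself. Our contributions are:

1. A construction with fixed $H$, utilization $\tilde O(1/H)$ and unbounded stationary average delay (Theorem 1).
2. A bound on average delay in every topology when the utilization is below $1/(H-1)$ (Theorem 2).
3. An exact realization of the construction under node-exclusive interference (Theorem 3).

Section II reviews earlier results, and Section III sets up the model. Section IV contains the construction and its analysis. Section V treats low utilization and wireless networks, and Section VI concludes.

## II. Related Work

Stamoulis and Tsitsiklis [4] bounded FIFO delay with fixed-size packets by the product-form delay in hypercubes and butterflies. Harchol-Balter and Wolfe [5] extended the comparison to all networks with Markovian routing. They also showed that it can fail for general routes, by making packets obstruct each other repeatedly along long paths. Our sweep in Section IV uses a similar effect. Their example does not exclude a delay bound in terms of $H$ and $\rho$. Bramson [6] proved stability of FIFO networks of Kelly type, without a size-independent delay bound. The negligible jitter conjecture [7], [8] asserts, roughly, that traffic no burstier than Poisson at its source remains so inside a FIFO network.

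For worst-case leaky-bucket traffic, Charny and Le Boudec [9] bound the delay when $\rho<1/(H-1)$, and examples show that no such bound exists above this value [9], [10]. Under adversarial injection FIFO is unstable [11], even at arbitrarily low rates [12]. Our growth stages borrow the principle of these works, that one burst can be used to assemble a larger one. There, however, an adversary chooses the arrival times, and nothing follows about stationary averages under Poisson input.

In wireless networks, [13] and [14] replace per-flow queues by per-link queues while retaining throughput optimality. Delay linear in the hop count is obtained for a fraction of the capacity region in [15], by emulating a product-form discipline, and in [16], by per-flow control. Deadline guarantees using per-flow slices are studied in [17].

Two further ideas are relevant. Spontaneous synchronization was found in closed mean-field queueing networks with priorities in [18]. Restoring a signal by redundancy and random wiring is due to von Neumann [19]. To our knowledge, it was not known whether FIFO with Poisson input admits any average-delay bound depending only on $H$ and $\rho<1$.

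## III. Network Model

### A. Network Elements

Time is slotted. A link $e$ needs $\ell_e\in\{1,2\}$ slots per packet, and is called *fast* or *slow* accordingly. It has an infinite FIFO queue and never idles while a packet waits. A packet whose transmission starts at time $t$ joins its next link at time $t+\ell_e$. Packets that arrive in the same slot are queued according to a fixed order of the link's inputs.

A flow $f$ has a fixed route of at most $H$ distinct links. In each slot a Poisson number of its packets is born, with mean $\lambda_f$, independently across slots and flows. The utilization of link $e$ is $\rho_e=\ell_e\sum_{f\ni e}\lambda_f$. A *busy period* is a maximal run of back-to-back transmissions.

A network is *feedforward* if its links can be ordered so that every route is increasing. If also $\rho_e<1$ for all $e$, then Loynes' construction [20], applied link by link, gives a unique stationary regime. The network converges to this regime from the empty state.

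### B. Delay Constraints and Approach

Let $D(H,\rho)$ be the supremum of the long-run average end-to-end delay of a flow, over all networks with routes of at most $H$ hops and utilizations at most $\rho$. Define
$$\rho^*(H)=\sup\{\rho: D(H,\rho)<\infty\}.$$
This is the largest share of link capacity at which FIFO offers a delay guarantee independent of the topology.

Our construction begins with a rare coincidence among a few sources. Copying layers pass its timing to a very large number of streams without reducing its probability. Growth stages then convert these synchronized streams into one burst. The burst is large enough to make the average backlog large despite its rarity.

Intervals are sets of integers, and logarithms are natural. For a sequence $y$ we write $y(I)=\sum_{t\in I}y(t)$.

## IV. A Multi-Hop Network with Unbounded Average Delay

### A. Network Description and Analysis

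Fix a large $H$. Let $N$ be the least multiple of $10$ with $N\ge\log^2H$, and let $c=0.9N$. Let $k$ be the largest multiple of $c$ with $10kN^6\le H$. Put
$$\delta=10^{-3},\quad J=N^2,\quad F=N^4,\quad \lambda=\frac1{Nk},\quad \mu=k^{-100},\quad \beta=\frac{N^2}{k},\quad h=\Big\lceil\frac{10}{\beta}\Big\rceil .$$
The size of the network is governed by an integer $M$, which tends to infinity with $H$ fixed. Put
$$p=\Big(\frac{e^{-\mu}\mu^c}{c!}\Big)^M,\quad T=\lfloor p^{-3/4}\rfloor,\quad S=\Big\lfloor\frac{0.9\log T}{\beta}\Big\rfloor,\quad \epsilon=\frac{\beta}{20T^4}.$$
The symbols $o,O,\Omega$ refer to $k\to\infty$ and are uniform in $M$. Constants in $O_k$ may depend on $k$.

**1) Sweeps.** A *driver* is a set of flows that pass through a common slow link, its *head link*, and then share a route. The *label* of a driver packet is its start time on the head link, up to a fixed shift of the time axis.

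A driver *sweeps* another flow, the *follower*, as follows. The follower first crosses a private slow *entry link*. The two streams then meet $k$ times. Each meeting is a shared fast link on which the driver is the first input. After each meeting, each stream crosses a private slow link, and the follower also crosses one private fast link. After every $c$-th meeting, the driver crosses $2c$ private fast links.

The *position* of a follower packet at a meeting is the label that a driver packet arriving in the same slot would have. Its position at the exit of the sweep is defined in the same way. We say that it is *born at $y$* if $y$ would be its first position in the absence of waiting at the entry link.

Let $\mathcal M$ be the set of driver labels, and define
$$\phi(y)=y+1+\mathbf 1_{\mathcal M}(y),\qquad \Psi(y)=\phi^{c}(y)-2c,\qquad G=\Psi^{k/c},$$
where powers denote iteration. Call $y$ a *trap* if $y,y+2,\dots,y+2c-2\in\mathcal M$. Call a trap $y$ a *sink* if $y+2$ is not a trap. The sinks are exactly the numbers $\tau-2c$, where $\tau$ is the end of a busy period of the head link with at least $c$ packets.

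**2) Copying layers.** Layer $0$ has $M$ drivers, each a single flow of rate $\mu$ that starts at its head link. Layer $j+1$ has $M_{j+1}=MF^{j+1}$ drivers, each consisting of $J$ flows of rate $\lambda$.

Divide the drivers of layer $j+1$ into $F$ blocks of size $M_j$. For each $a\le J$, the $a$-th flows of the drivers in one block form a *group*. Match each of the $JF$ groups to the drivers of layer $j$ by an independent uniform bijection. Each layer-$j$ driver sweeps its $JF$ matched flows in the order of their groups.

After its sweep, a flow crosses private fast links and joins its head link. The number of these links is chosen so that a given exit position corresponds to the same arrival time for all groups. Exit positions thus serve as the time axis of layer $j+1$.

**3) Growth stages.** A *light link* of stage $i$ has $20T^4$ *stage-$i$ feeders* as cross traffic, and a *heavy link* has $21T^4$. Each feeder is a flow of rate $\epsilon$ that ends on that link, so the cross traffic has rate $\beta$ or $1.05\beta$. Before its last link, a stage-$j$ feeder has the following route.

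- If $j=0$, it is swept by a driver of the last layer $d$.
- If $1\le j\le h$, it is swept in the same way and crosses $N^2/10$ private fast links. It then crosses heavy links of stages $0,\dots,j-2$ and a light link of stage $j-1$.
- If $j>h$, it crosses one private fast link, heavy links of stages $j-h,\dots,j-2$, and a light link of stage $j-1$.

All stage links are fast. Each feeder has its own copies of the stage links just listed, with their own cross traffic, and is the first input on them. The recursion starts from one light link $e^*$ of stage $S$.

Let $n_0$ be the total number of feeders, and let $d$ be the least index with $M_d\ge n_0^2T^2$. Each feeder that needs a driver chooses one from layer $d$, independently and uniformly. The choices are distinct with probability at least $1-T^{-2}$, in which case we call the wiring *valid*. For the analysis, a driver chosen twice is treated as two identical copies.

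A valid network is feedforward and has $\exp(O_k(\log^2T))$ links. A sweep takes a driver $4k$ hops and $5k$ slots, so the padding in a copying layer needs at most $5kJF$ hops. Hence every route has at most $10kN^6\le H$ hops. All utilizations are at most $2\beta$.

**Proposition 1.** *Every sweep has the following properties.*

*(i) No driver packet waits. A follower packet with first position $y$ exits in $[y-k,y]$. It exits at $G(y)$ if the preceding follower packet had first position at most $y-k-2$.*

*(ii) The map $G$ is nondecreasing, fixes every trap, and satisfies $y-k\le G(y)\le y$. Unless $u$ is a sink, $|G^{-1}(u)|\le c$.*

*(iii) If $\mathcal M$ has at most $N^2$ points in $[y-k,y+c]$, then $G(y)$ is a trap or $G(y)\le y-k+N^4$.*

*Proof.* (i) Within each stream, packets reach a meeting at least two slots apart. A meeting link is therefore empty whenever packets arrive. The follower waits one slot exactly when it arrives together with a driver packet.

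By induction, a follower packet has waited at most $i$ slots after $i$ meetings and the slow links following them. Indeed, shifting all first positions by $i$ preserves a spacing of two. A packet at least $k+2$ behind its predecessor thus never waits at these slow links. The private fast links change the position by $k-2k$ in total, which gives (i).

(ii) The map $\Psi$ is nondecreasing and $y-c\le\Psi(y)\le y$, with $\Psi(y)=y$ exactly at traps. Suppose $u$ is not a trap, and $y<y'$ both map to $u$ under $G$. If $y\le\Psi(y')$, then
$$u=G(y)\le G(\Psi(y'))=\Psi(u)<u,$$
a contradiction. Hence $y>y'-c$. If $u$ and $u+2$ are both traps, then $G^{-1}(u)\subseteq\{u,u+1\}$.

(iii) If $G(y)$ is not a trap, the iterates of $y$ under $\Psi$ are distinct. An iterate $x$ moves down by $c$ unless $\mathcal M$ meets $[x,x+c)$. There are at most $cN^2$ such iterates, and each falls short by at most $c$. ∎

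We now state the main result.

**Theorem 1.** *For every sufficiently large $H$,*
$$D\big(H,\;25(\log H)^{16}/H\big)=\infty .$$
*More precisely, there is $a_H>0$ such that, for infinitely many $n$, some feedforward network with $n$ links and these bounds on route length and utilization has a single-hop flow whose stationary average delay is at least $\exp(a_H\sqrt{\log n})$.*

*Remark 1 (Delay Guarantees).* The flow in Theorem 1 has the fixed rate $\beta$ and uses one fast link of utilization $2\beta$. Kleinrock's formula assigns it a delay below two slots. For every $\rho>0$, the theorem gives an $H$ with $D(H,\rho)=\infty$. In this slotted model, the negligible jitter conjecture therefore fails by an unbounded factor, even for mean backlog.

*Remark 2 (Role of Fixed-Size Packets).* A sweep passes the timing of a driver to a follower and leaves the driver unchanged. This permits unlimited copying along routes of bounded length. With independent exponential transmission times, the corresponding network has a product-form distribution [3] and Kleinrock's formula is exact.

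### B. Proof of Theorem 1

The *truncated system* contains only the packets born at real times in $[-T,T]$. We first show that it suffices to study this system.

**Lemma 1.** *For every valid wiring, with probability at least $1-T^{-2}$, the stationary and truncated systems have the same backlog at $e^*$ throughout $[0,T]$.*

*Proof.* Put $B=\log^3T$ and $\omega(t)=2-t/T$. By the exponential maximal inequality and a union bound over $e$ and $s$, the following holds with probability at least $1-T^{-2}$. For all links $e$ and all $s\le t\le T$, the work for $e$ born in $[s,t]$ is at most $1.01\rho_e(t-s+1)+B\omega(s)$. We argue on this event, in either system.

Say that $e$ has *age bound* $L$ if every packet born at time $u$ that reaches $e$ by time $T$ does so by $u+L\omega(u)$. Suppose $L\le T/200$. A packet arriving at time $s$ or later then has $u\ge s-1.01L\omega(s)$ and $\omega(u)\le1.01\omega(s)$. Put $R=1.03\rho_eL+2B$. The work arriving at $e$ in $[s,t]$ is at most
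$$1.01\rho_e(t-s)+R\,\omega(s)\le (t-s)/2+R\,\omega(t).$$
So packets leave $e$ with age bound $L+R$, and a busy period in progress at $t$ began no earlier than $t-2R\omega(t)$.

Before the growth stages, a packet waits only at its first link, at one head link, and for at most $k$ slots in a sweep. The links it crosses there thus have age bound $O_k(B)$, as do the links of stage $0$. At stage $j$ we can use an age bound $L_j$ with $L_{j+1}=(1+1.09\beta)L_j+2B$. This gives $L_S=O_k(BT^{0.981})$. Hence no link is continuously busy for more than $T^{0.99}$ slots in $[-T,T]$.

Suppose the arrivals at a link agree in the two systems from time $u$ on. When the system with the larger workload at $u$ next empties, both are empty. Their departures therefore agree after $u+T^{0.99}+1$. A chain in the feedforward order has $O(Hd+S)=O_k(\log^2T)$ links, so agreement reaches $e^*$ before time $0$. ∎

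Lemmas 2–5 concern the truncated system. Every time axis used below differs from real time by $O_k(\log^2T)$.

Let $Z$ be an interval of $N/10$ slots. Relative to $Z$, a driver is *calm at $t$* if it has at most $N^2$ labels in $[t-3k,t+3k]$ and no sink in $[t-2k,t+2k]\setminus Z$. It is *good at $t$* if it is calm at $t$ and has a sink in $Z$.

For a driver calm at $t$, a trap in $[t-2k,t+k]$ is followed by a sink within $2N^2$ slots. Proposition 1 then gives, for $|y-t|\le k$,
$$G(y)\le y-k+N^4\quad\text{or}\quad G(y)\in[\min Z-2N^2,\max Z]. \tag{1}$$
For a driver good at $t\ge\max Z$, monotonicity and (1) give
$$G\big([\max Z,\;t+k-N^4]\big)\subseteq[\min Z,\;t]. \tag{2}$$

Layer $j$ is *synchronized at $Z$* if $|\max Z|\le(j+1)N$ and:

- (a) at least a fraction $1-\delta$ of its drivers are good at $\max Z$;
- (b) for each $t\le2T-4kj$, at least a fifth of its drivers are calm at $t$.

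The *seed* is the event that every source of layer $0$ emits exactly $c$ packets in slot $0$. It has probability $p$.

**Lemma 2.** *Given the seed, layer $0$ is synchronized at $[0,N/10)$ with probability tending to $1$ as $M\to\infty$.*

*Proof.* In this proof we count only packets born outside slot $0$.

With probability $1-O(k\mu)$, a source has at most $u/10$ births in $[-14k-u,13k]$ for every $u\ge0$. Its labels in $[-13k,13k]$ are then exactly $0,2,\dots,2c-2$. The law of large numbers gives (a), and also (b) for $|t|\le10k$.

Let $|t|>10k$. Suppose a source has fewer than $c+u/10$ births in $[t-4k-u,t+3k]$ for every $u\ge0$. Then all packets born before $t-4k$, including any seed packets, leave by $t-3k$. So there are fewer than $c$ labels in $[t-3k,t+3k]$, and the driver is calm at $t$. The supposition fails with probability $O((k\mu)^c)\le\mu^{0.98c}$.

Hence (b) fails at $t$ with probability at most $2^M\mu^{0.784cM}$. Since $p\ge\mu^{1.01cM}$, we have $T\le\mu^{-0.76cM}$. A union bound over $|t|\le2T$ completes the proof, as there are no packets near earlier times. ∎

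**Lemma 3.** *Let $j<d$, and condition on an outcome of layers $0,\dots,j$ in which layer $j$ is synchronized at $Z$. This outcome determines an interval $Z'$ of $N/10$ slots, with $|\max Z'-\max Z|\le N$, such that the following holds. For each $t\le2T-4k(j+1)$, each driver of layer $j+1$ is good at $t$ relative to $Z'$ with probability at least $1-k^{-2}$.*

*Proof.* Fix such a driver. Its $J$ flows are swept by independent uniform drivers of layer $j$. Let $g(I)$ be the average of $|G^{-1}(I)|$ over layer $j$, and let $A(I)$ count the arrivals at its head link in $I$.

*Step 1: Arrivals near $t$.* Put $W=[t-6k,t+6k]$. Call an interval *short* if it lies in $[t-4k,t+4k]$ and has at most $100N$ slots. With probability $1-e^{-\Omega(N)}$, all of the following hold.

1. For every $u\ge0$, at most $20N+u/10$ packets are born in $[t-6k-u,t+6k]$.
2. At most $\delta N$ packets born in $W$ belong to flows with two or more births in $W$.
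3. For every short $I$, the count $A^*(I)$ is within $\delta N$ of its mean. Here $A^*(I)$ is the number of flows that have exactly one birth $y$ in $W$ and have $G(y)\in I$.

The first and third are Chernoff bounds. The total birth rate is $N/k$, we have $g(I)\le k+|I|$, and factors polynomial in $k$ are absorbed because $N\ge\log^2k$. The count $X$ in the second satisfies $\mathbb Ee^X\le(1+O(N^{-2}))^J=O(1)$.

By the first event, a packet born at $t-6k-u$ waits at most $40N+u/5$ slots at its entry link, and a packet born in $W$ waits at most $40N$. Proposition 1(i) gives
$$A([t-6k-u,\;t+5k])\le25N+u/8\qquad(u\ge0).$$
Consequently, every busy period of the head link that meets $[t-3k,t+3k]$ has length at most $50N$, and that interval contains at most $N^2$ labels.

A packet arriving in a short interval was born in $[t-4k-40N,t+5k]$. If it is the only birth of its flow in $W$, it does not wait at the entry link and is more than $k+2$ behind its predecessor. It therefore follows $G$. The same applies to every packet counted by $A^*(I)$. Thus $A^*(I)\le A(I)\le A^*(I)+\delta N$, and
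$$A(I)\le Ng(I)/k+3\delta N. \tag{3}$$
Near $Z$ the truncation removes no births, so $\mathbb EA^*(I)=(1-o(1))Ng(I)/k$ and
$$|A(I)-Ng(I)/k|\le3\delta N. \tag{4}$$

*Step 2: No long busy period away from $Z$.* Let $I$ be short and disjoint from $Z$. By (b) and Proposition 1(ii), $g(I)\le0.8(k+|I|)+c|I|$. Then (3) gives $A(I)\le0.81N<c$. So a busy period that meets $[t-3k,t+3k]$ and has at least $c$ packets must meet $Z$.

*Step 3: One long busy period at $Z$.* Apply Step 1 also at $z=\max Z$. By (a), (2) and (4), $A(Z)\ge(1-5\delta)N$. By (a) and (3), $A(I)\le5\delta N$ for each short $I$ adjacent to $Z$.

At most $N/20+1$ transmissions start in $Z$. The busy period in progress at $z$ therefore has at least $(1-5\delta)N-N/20-1\ge c$ packets. Any other busy period meeting $Z$ has at most $5\delta N+N/20+1<c$ packets.

The long busy period ends between $\tau_0$ and $\tau_0+10\delta N$, where
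$$\tau_0=\max_{z-50N\le s\le z}\big(s+2A([s,z])\big).$$
Let $\bar\tau$ be the same expression with $Ng/k$ in place of $A$. By (4), $|\tau_0-\bar\tau|\le6\delta N$. The sink thus lies within $16\delta N$ of $\bar\tau-2c$. This number depends only on layer $j$ and lies in $[z,z+N/2]$. Take $Z'$ centered there. By Step 2, there is no other sink in $[t-2k,t+2k]$. ∎

We now pass from one driver to a whole layer. Whether a driver is good at $t$ depends only on its own sources and the drivers assigned to them. Expose the values of the bijections one at a time, and then the sources, one driver at a time. The conditional expectation of the number of good drivers changes by at most $2$ in a step of the first kind, by a transposition coupling, and by at most $1$ in a step of the second kind. Azuma's inequality gives
$$\mathbb P\big(\text{fraction not good at }t>k^{-2}+x\big)\le\exp\big(-x^2M_{j+1}/(10J)\big).$$

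We have $M_{j+1}/J\ge MN^2$ and $\log T\le100MN\log k$, so this probability is at most $T^{-3}$ for $x=\delta/2$. In the last layer it is at most $T^{-3}$ for $x=1/(2k)$, because $M_d\ge T^2$. Take a union bound over $|t|\le2T$ and the $d=O_k(\log^2T)$ layers. Given the seed, with probability tending to $1$ there is an interval $Z$, with $|\max Z|\le(d+1)N$, such that
$$\text{for each }t\le3T/2,\text{ all but a fraction }1/k\text{ of layer }d\text{ is good at }t. \tag{5}$$

Condition on such an outcome of the copying layers. Distinct feeders of a stage link, together with their subnetworks, are now independent and identically distributed. Shift the time axis so that $\min Z=k$, and subtract a further $i$ slots at stage $i$. On these axes, a packet arrives at the next stage at the time its transmission starts.

Define the *profile* of stage $j$ by
$$y_j(t)=\sum_s\mathbb P\big(\text{a packet born in slot }s\text{ reaches the feeder's last link at }t\big).$$
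Here the packet is the only one of a stage-$j$ feeder, and $s$ ranges over the slots of the truncated system.

We have $y_0(t)\le g(\{t\})$ for layer $d$, with equality for $|t|\le T/2$. By (5) and Proposition 1(ii), $y_0(t)\le c+2\le N$ for $t\le T$ outside $Z$. For $\max Z\le t\le T/2$,
$$y_0([k,t])\ge(1-\delta)t,\qquad y_0([0,t])\le(1+\delta)t. \tag{6}$$
The first inequality follows from (2). For the second, (1) gives $G(k-2N^4)<0$ for every driver calm at $k$. Such a driver has $|G^{-1}([0,t])|\le t+2N^4$, and every driver has $|G^{-1}([0,t])|\le t+k+1$.

Put $\theta=\delta/40$, $K=10N/\theta$ and $\kappa=2K\beta$. Both $\kappa$ and $h\kappa^2$ are $o(1)$. For $k\le v\le T/4$, write $\Delta=\beta v$ and $v^+=v+\delta\Delta$. A profile $y$ is a *pulse at $v$* if:

- (P1) $y(t)\le K$ for $t<0$ and for $v^+<t\le T$;
- (P2) $y([0,v^+])\le(1+3\delta)v$;
- (P3) $y([v,v^+])\ge(1-3\delta)v$.

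By (6), $y_0$ is a pulse at $v_0=k$.

Consider a stage link with cross rate $b\in\{\beta,1.05\beta\}$ and profile $y$. With probability at least $1-T^{-2}$, none of its feeders has two or more packets. Let $A(I)$ now count the arrivals in $I$ from feeders with exactly one packet. This is a binomial variable with mean $a(I)=be^{-\epsilon(2T+1)}y(I)$. When the other feeders are ignored, a lone packet that reaches the first input at time $t$ starts transmission at
$$\Phi(t)=\max_{s\le t}\big(s+A([s,t))\big).$$

**Lemma 4.** *Let $y$ be a pulse at $v$, and put $m=\max_{0\le s\le v^+}(s+a([s,v^+]))$. Then:*

*(i) $|m-v-bv|\le5\delta\Delta$.*

*(ii) For $t>v^+$, we have $\Phi(t)\ge m-\delta\Delta/4$ with probability $1-e^{-\Omega(\Delta)}$.*

*(iii) Let $\hat t=t$ for $t\le0$, and $\hat t=\max(t,m+\delta\Delta/4)$ for $0<t\le T$. Then $\mathbb E\exp\big(\theta\max(\Phi(t)-\hat t,0)\big)\le1+O(\kappa^2)$.*

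*Proof.* Part (i) follows from (P2) and (P3). Part (ii) is a Chernoff bound at the maximizing $s$.

For (iii), put $X_s=s+A([s,t))-\hat t$. It suffices to show that $\sum_{s<t}\mathbb E[e^{\theta X_s};X_s>0]=O(\kappa^2)$.

Suppose $[s,t)$ misses $[0,v^+]$ and has $l$ slots. Its mean count is at most $\kappa l$, so its term is at most
$$\sum_{i>l}e^{\theta i}\frac{(\kappa l)^i}{i!}\le\sum_{i>l}(e^2\kappa)^i.$$
These terms sum to $O(\kappa^2)$ over $l\ge1$.

Otherwise $s\le v^+$ and $t>0$. Put $r=\max(-s,0)+\hat t-m$, so that $r\ge\delta\Delta/4$. By (P1), (P2) and (i),
$$s+a([s,t))-\hat t\le-r+\kappa(r+2\Delta),\qquad a([s,t))\le2\Delta+\kappa(r+2\Delta).$$
Since $e^\theta-1\le\theta+\theta^2$ and $2\theta\Delta\le r/5$, we obtain $\mathbb Ee^{\theta X_s}\le e^{-\theta r/2}$. These terms sum to $O(v)e^{-\Omega(\Delta)}$. This is $O(\kappa^2)$ because $v\le k\Delta$ and $\Delta\ge N^2$. ∎

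**Lemma 5.** *For $j\le S$, the profile $y_j$ is a pulse at some $v_j$. For $j\ge1$,*
$$1+0.994\beta\le v_j/v_{j-1}\le1+1.006\beta .$$

*Proof.* We use induction on $j$. Write $\Delta_i=\beta v_i$, and let $m_i$ and $m_i'$ be the values of $m$ for light and heavy links of stage $i$. Define $v_{i+1}=m_i-\delta\Delta_i/4$. Lemma 4(i) gives the stated ratios, and in particular $v_j\le kT^{0.91}$. It also gives $0.039\Delta_i\le m_i'-v_{i+1}\le0.061\Delta_i$. Hence, for $i\le j-2$,
$$v_{i+1}^+<m_i'-\delta\Delta_i/4,\qquad m_i'+\delta\Delta_i/4<m_{i+1}. \tag{7}$$

A stage-$j$ feeder first enters a stage link at stage $i_0=\max(0,j-h)$. Its profile $x$ on entering that link satisfies
$$\begin{gathered}x(t)\le N\quad\text{for }t\le T\text{ outside }[0,v_j],\\ x([0,v_j^+])\le(1+2\delta)v_j,\qquad x((v_{i_0}^+,v_j])\ge(1-2\delta)v_j.\end{gathered} \tag{8}$$
For $j\le h$, this follows from (6) and $x(t)=y_0(t-N^2/10)$. For $j>h$, we have $x\le1$, with equality on $[0,v_j]$, and the choice of $h$ gives $v_{i_0}^+\le\delta v_j$.

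On the at most $h$ stage links that follow, ignore cross feeders with two or more packets. This changes $y_j$ by at most $2(2T+1)hT^{-2}\le1$ in $\ell^1$ norm.

Consider a packet that enters at time $s$ and reaches its last link at time $t$. Let $\Xi$ be the sum of the excesses in Lemma 4(iii), over those of the links that it reaches by time $T$. These links have independent cross traffic, so
$$\mathbb P(\Xi\ge u)\le(1+O(\kappa^2))^he^{-\theta u}\le2e^{-\theta u}. \tag{9}$$
Put $\bar m=m_{j-1}+\delta\Delta_{j-1}/4$, so that $v_j\le\bar m\le v_j+\delta\Delta_j/2$. By (7) and the definition of $\hat t$,
$$\min(t,T)\le\max(s,\bar m)+\Xi,\qquad \min(t,0)\le s+\Xi. \tag{10}$$

*Proof of (P3).* Let $s\in(v_{i_0}^+,v_j]$. Apply Lemma 4(ii) and (7) at each stage in turn. This shows that $t\ge v_j$ with probability $1-he^{-\Omega(N^2)}=1-o(1)$. By (9) and (10), $t\le v_j^+$ with probability $1-o(1)$. Now (P3) follows from (8).

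*Proof of (P2).* By (9) and (10), entries at $s<0$ contribute at most $\sum_{u\ge0}2Ne^{-\theta u}\le4N/\theta$ to $y_j([0,\infty))$. This is $o(v_j)$, so (P2) follows from (8).

*Proof of (P1).* The same geometric sum gives $y_j(t)\le4N/\theta+1$ for $t<0$. Let $v_j^+<t\le T$. Entries at $s<0$ contribute at most $4N/\theta$, and so do entries at $s>\bar m$. Entries in $[0,\bar m]$ require $\Xi\ge\delta\Delta_j/2$, and contribute at most $4v_je^{-\theta\delta\Delta_j/2}=o(1)$. The total is below $K$. ∎

We now complete the proof of Theorem 1. By Lemma 5 and the choice of $S$, we have $\Delta_S\ge T^{0.88}$. By (P3), with conditional probability tending to $1$, at least $0.99\Delta_S$ packets reach $e^*$ in $[v_S,v_S^+]$. Its backlog then exceeds $0.98\Delta_S$, and it falls by at most one per slot.

Let $Q(t)$ be the backlog of $e^*$ in the stationary system, just before the arrivals of real slot $t$. Let $E_0$ be the event that the seed occurs and
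$$\sum_{0\le t\le T}Q(t)\ge T^{1.75}.$$
By the above and Lemma 1, the probability that the wiring is valid and $E_0$ occurs is at least $0.9p-2T^{-2}\ge p/2$ for large $M$. Fix a valid wiring with $\mathbb P(E_0)\ge p/2$.

Let $E_u$ be the time shift of $E_0$ by $u$. Seeds in distinct slots are independent, so $\mathbb P(E_u\cap E_{u'})\le p^2$ for $u\ne u'$. Since $Tp\to0$,
$$\mathbb P\Big(\bigcup_{0\le u<T}E_u\Big)\ge\frac{Tp}2-T^2p^2\ge\frac{Tp}3 .$$
On this union, $\sum_{0\le t<2T}Q(t)\ge T^{1.75}$. Stationarity and $p\ge(T+1)^{-4/3}$ give
$$\mathbb EQ(0)\ge pT^{1.75}/6\ge T^{0.4}.$$

Finally, add a Poisson flow of rate $\beta$ whose route is $e^*$ alone. This can only increase $Q$. Its births in slot $t$ are independent of $Q(t)$, so its average delay is at least $T^{0.4}$. All utilizations are at most $2\beta\le25(\log H)^{16}/H$, and $\log n=O_k(\log^2T)$. Letting $M\to\infty$ proves Theorem 1. ∎

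## V. Further Discussions

### A. Delay Guarantees at Low Utilization

The worst-case bound of [9] assumes bounded bursts at every source, which Poisson traffic does not satisfy. Nevertheless, the same utilization condition suffices, with no dependence on network size.

**Theorem 2.** *If $H\ge2$ and $\rho(H-1)<1$, then $D(H,\rho)<\infty$. This holds for networks with cycles and for any rule that orders simultaneous arrivals.*

*Proof.* See Appendix A. ∎

Theorems 1 and 2 together give, for large $H$,
$$\frac1{H-1}\le\rho^*(H)\le\frac{25(\log H)^{16}}{H}.$$

### B. Node-Exclusive Wireless Networks

Under the node-exclusive model used in [1], the links active in a slot form a matching. A node therefore never receives two transmissions at once. The fixed order of inputs in Section III then arises from the order of the slots in a TDMA frame. In the next theorem, a slow link needs two activations per packet, and utilization is measured against the capacity that the frame gives to the link.

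**Theorem 3.** *For every sufficiently large $H$, there are node-exclusive networks with independent Poisson sources and per-link FIFO queues such that:*

- *routes have at most $3H$ hops, and utilizations are at most $25(\log H)^{16}/H$;*
- *each link is activated once in a fixed frame whose length is at most twice the maximum node degree;*
- *some single-hop flow has an arbitrarily large average delay, measured in frames.*

*Proof.* See Appendix B. ∎

## VI. Conclusions and Future Works

We have located, up to a polylogarithmic factor, the utilization at which FIFO stops providing average-delay guarantees that are independent of the topology. Up to this factor, independent Poisson sources permit no more utilization than worst-case leaky-bucket sources. A guarantee at constant utilization must therefore restrict the topology or add a mechanism such as randomized service or per-flow control.

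Our construction has very large constants, node degrees that grow with the network, two link speeds and a fixed order of inputs. We do not know whether the conclusion holds with bounded degrees, with a single link speed, or with simultaneous arrivals ordered at random. The result concerns the average delay of an individual flow, and it remains open whether the delay averaged over all packets in the network can be unbounded. The exact order of $\rho^*(H)$ is also open.

## Appendix A: Proof of Theorem 2

We use a delay-sequence argument in the style of [21]. Start the network empty and stop the sources at an arbitrary finite time. The bound below does not depend on that time. Choose $\gamma>0$ with $\rho(H-1)(1+\gamma)\le1-\gamma$. All constants depend only on $H$ and $\rho$.

For a packet $P$, let $w=w(P)$ be its longest stay at a single link. Suppose this stay begins at link $e$ at time $t$, in a busy period that started at $s$. By FIFO, the work arriving at $e$ in $[s,t]$ is at least $t-s+w$.

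Call $P'$ a *cause* of $P$ if it arrives at $e$ in $[s,t]$ and
$$w(P')>(1+\gamma)w+\gamma(t-s).$$
A cause shares a link with $P$ and is born within $O(w(P'))$ slots of it.

If $P$ has no cause, all work arriving at $e$ in $[s,t]$ was born in
$$\big[\,s-(H-1)\big((1+\gamma)w+\gamma(t-s)\big),\;t\,\big].$$
For fixed $e,s,t,w$, the expected work for $e$ born in this interval is at most $(1-\gamma)(t-s+w)+1$.

Start from a tagged packet $P_0$ and follow causes. This gives distinct packets $P_0,\dots,P_i$, of which the last has no cause. Write $w_a=w(P_a)$. These values grow geometrically, so $i=O(\log w_i)$.

For a given $w_i$, there are $\exp(O(\log^2w_i))$ sequences $(w_0,\dots,w_i)$. Given $P_a$, the total birth intensity of the candidates for $P_{a+1}$ is $O(w_i)$. For $P_i$ there are $O(w_i)$ choices of $e$ and $t$.

By the Mecke formula for Poisson processes, we may sum over the $i+1$ specified packets while treating the remaining births as an independent copy of the input. These births must bring work at least $t-s+w_i-2(i+1)$ in the interval above. For large $w_i$, this has probability $\exp(-\Omega(t-s+w_i))$. Summing over $s$ and $w_i$, for large $x$,
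$$\mathbb P\big(w(P_0)\ge x\big)\le\sum_{w\ge x}\exp\big(O(\log^2w)-\Omega(w)\big).$$
The end-to-end delay of $P_0$ is at most $Hw(P_0)$, so its mean is bounded by a constant. ∎

## Appendix B: Proof of Theorem 3

Take a network from Theorem 1 and give each link its own two nodes. For every pair $(e,e')$ of links that are consecutive on some route, add a relay node. Join the receiver of $e$ to the relay, and the relay to the transmitter of $e'$, by fast links. This at most triples the route lengths and does not increase the maximum utilization.

The frame has three parts.

1. In the $i$-th slot of the first part, the transmitter of each original link receives from the relay of its $i$-th incoming link.
2. The second part is one slot, in which all original links are active.
3. In the $i$-th slot of the third part, the receiver of each original link sends to its $i$-th relay.

The links active in each slot form a matching, and the frame length is at most twice the maximum degree.

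An original link releases at most one packet per frame, so each relay link forwards every packet at its first opportunity. A packet that leaves $e$ in frame $t$ joins $e'$ before the activation of $e'$ in frame $t+1$, in the prescribed order.

Every flow except the final single-hop flow starts on a private link, and its births between successive activations are independent and Poisson. The backlogs of the original links at their activations therefore evolve exactly as in Section IV, with frames in place of slots. A packet of the single-hop flow waits behind the backlog left by the preceding activation of $e^*$. Its average delay is thus at least $T^{0.4}-1$ frames. ∎
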